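\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbf D}
\newcommand{\N}{\mathbf N}
\newcommand{\HH}{\mathbf H}
\newcommand{\Hh}{\widehat{\mathbf H}}
\newcommand{\G}{\mathsf G}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\OO}{\mathsf O}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polygonal maximal surfaces in $\HH^{2,q}$ and real binary forms}
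\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $q\geq1$ and $n\geq0$, we parametrize the moduli space of complete maximal surfaces in $\HH^{2,q}$ bounded by a lightlike $(n+4)$-gon. This was known for $q\leq2$, the case $q=2$ being a theorem of Evans and Moriani. The parameters are $q$-tuples of real binary forms of degree $n$ without a common real zero. The surfaces with a given quartic differential correspond to the ways of writing one positive form as a sum of $q$ squares. We identify a holonomy invariant of the boundary polygon with the holonomy of the spherical curve traced by the forms. We also show that every conformal maximal immersion of $\C$ with polynomial quartic differential is complete and polygonal.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}
Pseudo-hyperbolic space $\HH^{2,q}$ is the set of negative lines of $\R^{2,q+1}$. Its double cover is the quadric $\Hh^{2,q}=\{\ip xx=-1\}$, whose boundary $\widehat{\mathbf{Ein}}{}^{1,q}$ is the set of isotropic rays. A spacelike surface is \emph{maximal} if its mean curvature vanishes. By Labourie--Toulisse--Wolf \cite{LTW24}, complete maximal surfaces correspond bijectively to their asymptotic boundaries, the semi-positive loops. Such a surface is \emph{polygonal} if its boundary consists of finitely many lightlike segments. Moriani \cite{Mor25} proved that a surface bounded by an $(n+4)$-gon is conformal to $\C$, and that its holomorphic quartic differential $Q\,dz^4$ is a polynomial of degree $n$.

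Following \cite{HTTW95,DW15}, one wants to describe all polygonal surfaces by polynomial data. Tamburelli \cite{Tam19} did so for $q=1$. For $q=2$, Tamburelli--Wolf \cite{TW24} described one component of the moduli space. Evans--Moriani \cite{EM26} then described all of it, by factorizations $Q=AB$, and matched $\deg A$ with a turning invariant of the boundary. For $q\geq3$ they show that the moduli space is connected, but to our knowledge no parametrization was available.

\subsection{Main results}
We treat every codimension. Throughout, $q\geq1$, $n\geq0$, $N=n+4$ and $\G=\SO_0(2,q+1)$. We write $\mathcal M_N(\Hh^{2,q})$ and $\mathcal M_N(\HH^{2,q})$ for the spaces of complete maximal surfaces bounded by an $N$-gon, modulo $\G$. Surfaces and immersions are topologized by smooth convergence on compact sets.

\subsubsection{Parametrizing the moduli space}
For a tuple $f$ of real binary forms, we abbreviate $f(\cos\theta,\sin\theta)$ to $f(\theta)$.

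\begin{definition}[Balanced forms]
Let $\mathcal B_{n,q}$ be the space of $q$-tuples $f$ of real binary forms of degree $n$ such that $f(\theta)\neq0$ for all $\theta$ and
\[\int_0^\pi\log|f(\theta)|\,d\theta=\int_0^\pi e^{2i\theta}\log|f(\theta)|\,d\theta=0 .\]
The group $\OO(q)$ acts on the values, and the generator of $\Z_N$ acts by $f(\theta)\mapsto-f(\theta+\pi/N)$.
\end{definition}

\begin{theorem}[The moduli space in every codimension]\label{thm:A}
There is a homeomorphism
\[\mathcal B_{n,q}/(\SO(q)\times\Z_N)\longrightarrow\mathcal M_N(\Hh^{2,q}).\]
The same holds for $\mathcal M_N(\HH^{2,q})$, with $\SO(q)$ replaced by $\OO(q)$ when $q$ is even.
\end{theorem}

Taking boundaries, this also parametrizes the moduli spaces of semi-positive polygons. The theorem comes from a statement about parametrized surfaces that keeps track of $Q$. Let $\D$ be the unit disk and $(\cdot,\cdot)$ the standard complex bilinear form on $\C^q$.

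\begin{definition}[Self-inversive vectors]
Let $\PP_{n,q}$ be the space of polynomials $p=\sum_{k=0}^np_kz^k$, with $p_k\in\C^q$, that do not vanish on $\partial\D$ and satisfy $\overline{p_{n-k}}=\omega p_k$ for all $k$, for some unit complex number $\omega$. The \textbf{rank} of $p$ is the dimension of the span of the $p_k$.
\end{definition}

The substitution $f(\theta)=e^{-in\theta}p(e^{2i\theta})$ identifies the vectors having $\omega=1$ with the tuples of real binary forms without a common real zero. Every other $p$ is a unit multiple of such a vector. On $\partial\D$ we have $|p|^2=\omega z^{-n}(p,p)$. The Fej\'er--Riesz theorem therefore gives a unique factorization, and with it a polynomial $Q_p$:
\begin{equation}\label{eq:Qp}
(p,p)=c\prod_{i=1}^n(z-z_i)(1-\bar z_iz),\quad z_i\in\D,\ \ \omega c>0;\qquad Q_p:=c\prod_{i=1}^n(z-z_i).
\end{equation}

Let $\mathcal S_{n,q}$ be the space of positively oriented conformal maximal immersions $\C\to\Hh^{2,q}$ for which $Q$ is a polynomial of degree $n$. Let $\UU_{n,q}$ be the open subset where the zeros of $Q$ lie in $\D$. This condition can always be arranged by a dilation of $\C$.

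\begin{theorem}[Parametrized surfaces]\label{thm:B}
There is a homeomorphism
\[\mathbf\Sigma:\PP_{n,q}/\SO(q)\longrightarrow\UU_{n,q}/\G\]
such that $\mathbf\Sigma(p)$ has quartic differential $Q_p\,dz^4$. If $p$ has rank $r$, then the linear span of $\mathbf\Sigma(p)$ has signature $(2,r+1)$.
\end{theorem}

For $q=2$ we recover the parametrization of \cite{EM26}; see Remark \ref{rem:q2}. Completeness is absent from the definition of $\mathcal S_{n,q}$ because it is automatic.

\begin{theorem}[Polynomial to polygon]\label{thm:C}
Let $\sigma:\C\to\Hh^{2,q}$ be a conformal maximal immersion for which $Q$ is a polynomial. Then $Q\neq0$, and $\sigma$ is a complete embedding bounded by a polygon with $\deg Q+4$ vertices.
\end{theorem}

\subsubsection{Connections with spherical geometry}
For $0\leq\theta\leq\pi$, the curve $f/|f|$ joins two equal or antipodal points of the sphere $\mathbf S^{q-1}$. Parallel transport along it is an isometry of $f(0)^\perp$. We denote its conjugacy class in $\OO(q-1)$ by $\Hol(p)$.

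A polygon $\Lambda$ with vertices $v_i$ also has a holonomy. Put
\[P_i=\mathrm{span}(v_i,v_{i+1}),\qquad T_i=P_i^\perp/P_i,\qquad W_i=\mathrm{span}(v_{i-1},v_i,v_{i+1})^\perp .\]
Each $T_i$ is negative definite of dimension $q-1$. Since $\ip{v_{i-1}}{v_{i+1}}\neq0$, the space $W_i/\R v_i$ maps isometrically onto both $T_{i-1}$ and $T_i$. Composing these identifications around $\Lambda$ gives a conjugacy class $\Hol(\Lambda)$ in $\OO(q-1)$.

\begin{theorem}[Spherical holonomy to polygon holonomy]\label{thm:D}
If $\Lambda$ is the boundary of $\mathbf\Sigma(p)$, then $\Hol(\Lambda)=\Hol(p)$.
\end{theorem}

Like the turning formula of \cite{EM26}, this computes an invariant of the boundary directly from the polynomial data.

\subsubsection{Surfaces with a given quartic differential}
The \emph{Gram spectrahedron} of a binary form $F$ of degree $2n$ is the set of positive semidefinite matrices $S$ with $F=m^TSm$, where $m$ is the vector of monomials of degree $n$; see \cite{CPSV16}.

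\begin{corollary}[Sums of squares]\label{cor:E}
Let $Q$ have degree $n$, leading coefficient $c>0$ and all its zeros in $\D$. Define the positive binary form $F$ of degree $2n$ by $F(\theta)=c^{-1}|Q(e^{2i\theta})|^2$.
\begin{enumerate}[label=(\roman*)]
\item The classes in $\UU_{n,q}/\G$ with quartic differential $Q\,dz^4$ form a space homeomorphic to the space of representations $F=f_1^2+\dots+f_q^2$ modulo $\SO(q)$. It is compact, and nonempty if $q\geq2$.
\item For $q\geq n+2$ this space is the Gram spectrahedron of $F$, a closed ball of dimension $\binom n2$. A matrix of rank $r$ corresponds to a surface spanning a copy of $\Hh^{2,r}$.
\end{enumerate}
\end{corollary}

\subsection{Techniques and related work}
The proof in \cite{EM26} uses the isomorphism $\mathfrak{so}(2,3)\cong\mathfrak{sp}_4\R$ and the existence and uniqueness of a complete harmonic metric \cite{LM20}; see also \cite{LM22}. For $q\geq3$ the Higgs field has a kernel of rank $q-1\geq2$, and the behaviour of the metric on this kernel at infinity is additional data. The general theory \cite{Sim90,BB04} would encode it by polystable filtered Higgs bundles, with weights varying from surface to surface. Related extra moduli appear in the physics of null polygons in $AdS_5$ \cite{AGM09}, and in the spectral data of orthogonal Higgs bundles on closed surfaces \cite{BS17}.

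We avoid stability conditions. From $p$ we build a model of the normal bundle that is flat on each side of the unit circle. An explicit barrier produces a maximal surface whose normal bundle stays within bounded distance of the model. The bound remains uniform when the rank of $p$ drops, which gives continuity. Liouville's theorem gives injectivity, and invariance of domain in codimension $n+1$ gives surjectivity.

Several ideas are borrowed. Lemma \ref{lem:main} is an explicit case of Simpson's main estimate \cite{Sim90}, and Theorem \ref{thm:C} combines it with the flatness criterion of \cite{Mor25}, in the spirit of \cite{EM26}. Exhaustion by Dirichlet problems follows \cite{Don92,LM20}. The hierarchy of small constants in the barrier is a device from hypocoercivity \cite{Vil09}, and the open-and-closed argument parallels \cite{TW24}. The idea of a real model was suggested by the relation between Dirichlet problems and loop groups in \cite{Don92}, and by the comparison of real and symmetric quasi-maps in \cite{CN18}.

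\section*{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} contains the structure equations and the results we quote.
\item Section \ref{sec:surfaces} proves Theorem \ref{thm:C} and constructs $\mathbf\Sigma$.
\item Section \ref{sec:polygons} describes the space of polygons.
\item Section \ref{sec:moduli} proves Theorems \ref{thm:B}, \ref{thm:A}, \ref{thm:D} and Corollary \ref{cor:E}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $\Delta=\partial_z\partial_{\bar z}$ and $\D_\rho=\{|z|<\rho\}$. For a hermitian metric $h$ on a holomorphic bundle, put $h(\nu)=h(\nu,\nu)$. Its curvature is the hermitian form $R_h$ such that $\Delta h(\nu)=h(\nabla_z\nu)+R_h(\nu)$ for holomorphic sections $\nu$. For such a section,
\begin{equation}\label{eq:log}
\Delta\log h(\nu)\geq R_h(\nu)/h(\nu),\qquad\text{with equality where }\nabla\nu=0 .
\end{equation}
By \emph{Liouville's theorem} we mean that bounded subharmonic functions on $\C$ or $\C^*$ are constant.

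\subsection{Maximal surfaces in \texorpdfstring{$\HH^{2,q}$}{H(2,q)}}
Let $\pr:\R^{2,q+1}\to\R^{2,0}$ be the orthogonal projection. A spacelike immersion $\sigma$ of a plane domain is \emph{positively oriented} if $\pr\circ\sigma$ preserves orientation. We always assume this. Its normal bundle $\N$ is oriented so that $\R\sigma\oplus\N$ has the time orientation. On $\N^\C$ we use the bilinear form $(\cdot,\cdot)=-\ip\cdot\cdot$, the metric $h(\nu)=|\nu|^2=(\nu,\bar\nu)$, and the holomorphic structure given by the normal connection $\nabla$.

If $\sigma$ is conformal and maximal, with induced metric $2e^u|dz|^2$, then
\begin{equation}\label{eq:frame}
\sigma_{z\bar z}=e^u\sigma,\qquad\sigma_{zz}=u_z\sigma_z+b,\qquad\partial_{\bar z}\nu=\nabla_{\bar z}\nu+e^{-u}(\nu,\bar b)\sigma_z ,
\end{equation}
where $b=\mathrm{II}(\partial_z,\partial_z)$ and $\nu$ is any section of $\N^\C$. The Gauss, Codazzi and Ricci equations are
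\begin{equation}\label{eq:GCR}
\Delta u=e^u-e^{-u}h(b),\qquad\nabla_{\bar z}b=0,\qquad R_h(\nu)=e^{-u}\big(|h(\nu,b)|^2-|(\nu,b)|^2\big).
\end{equation}
We normalize the quartic differential by $Q=(b,b)$. The Gauss curvature is $-1+e^{-2u}|b|^2$.

Conversely, let $V$ be an oriented holomorphic orthogonal bundle of rank $q$ on a disk, with a holomorphic section $b$. A metric $h$ on $V$ is \emph{real} if $(\cdot,\cdot)$ identifies it with its dual. In that case $V$ is the complexification of a Euclidean bundle preserved by the Chern connection. By Bonnet's theorem, a solution $(u,h)$ of \eqref{eq:GCR} with $h$ real comes from a conformal maximal immersion, unique up to $\G$.

A complete spacelike immersion in $\Hh^{2,q}$ is an embedding, and $\pr$ maps its image diffeomorphically onto $\R^{2,0}$ \cite{LTW24}. We use the next two theorems in the double cover, where each surface and each loop has two disjoint lifts.

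\begin{theorem}[Asymptotic Plateau problem \cite{LTW24}, {\cite[Theorem A]{SST23}}]\label{thm:plateau}
The asymptotic boundary map $\partial_\infty$ is a homeomorphism from the space of complete maximal surfaces to the space of semi-positive loops with the Hausdorff topology.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2.1]{Mor25}}]\label{thm:mor}
A complete maximal surface is polygonal if and only if its curvature tends to $0$ at infinity. If the polygon has $n+4$ vertices, then the surface is conformal to $\C$ and $Q$ is a polynomial of degree $n$.
\end{theorem}

\subsection{Higgs bundles}\label{ss:higgs}
As in \cite{CTT19}, associate to $(V,b)$ the bundle $\mathcal E=\mathcal O\ell_0\oplus\mathcal O\ell_+\oplus V\oplus\mathcal O\ell_-$ with Higgs field $\varphi\,dz$, where
\[\varphi\ell_0=\ell_+,\qquad\varphi\ell_+=b,\qquad\varphi\nu=(\nu,b)\ell_-,\qquad\varphi\ell_-=\ell_0 .\]
A metric on $\mathcal E$ is \emph{harmonic} if its curvature is $R(\xi)=|\varphi^*\xi|^2-|\varphi\xi|^2$. For the metric $1\oplus e^u\oplus h\oplus e^{-u}$ with $h$ real, this is \eqref{eq:GCR}, and we have $\varphi^*\ell_+=e^u\ell_0$ and $\varphi^*\ell_-=e^{-u}\bar b$.

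\begin{theorem}[Dirichlet problem \cite{Don92}; see also \cite{LM20}]\label{thm:don}
A Higgs bundle defined near a closed disk has a unique harmonic metric on that disk with prescribed smooth boundary values.
\end{theorem}

Suppose that the boundary metric has the form $1\oplus e^u\oplus h\oplus e^{-u}$ with $h$ real. Then so does the solution. Indeed, $\mathrm{diag}(1,i,-1,-i)$ conjugates $\varphi$ to $i\varphi$, so by uniqueness the four summands are orthogonal. Moreover, $\varphi$ is symmetric for the form extending $(\cdot,\cdot)$ by $(\ell_0,\ell_0)=(\ell_+,\ell_-)=1$, all other new pairings being zero. The dual of the solution is therefore a solution with the same boundary values, and the two coincide.

\section{Polynomial maximal surfaces in \texorpdfstring{$\HH^{2,q}$}{H(2,q)}}\label{sec:surfaces}

In this section we prove an a priori estimate, and then attach a surface to each $p\in\PP_{n,q}$.

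\subsection{Completeness and asymptotic flatness}
Put $x=e^u$, $y=e^{-u}|b|^2$ and $E=x+y$. Then $xy=|b|^2\geq|Q|$, and
\begin{equation}\label{eq:E}
E^2-4|Q|=(x-y)^2+4(xy-|Q|)\geq0 .
\end{equation}

\begin{lemma}[Main estimate]\label{lem:main}
Every conformal maximal immersion satisfies
\begin{equation}\label{eq:logE}
E\,\Delta\log E\geq\tfrac19(E^2-4|Q|).
\end{equation}
If it is defined near a closed disk $B$ of radius $r$, then $E\leq2\max_B|Q|^{1/2}+18r^{-2}$ at the center of $B$.
\end{lemma}

\begin{proof}
We have $\Delta\log x=x-y$. Where $b\neq0$, \eqref{eq:log} and \eqref{eq:GCR} give $\Delta\log y\geq2y-x-|Q|^2/(x^2y)$. Hence
\[E\,\Delta\log E\geq x\,\Delta\log x+y\,\Delta\log y\geq(x-y)^2+y^2-\frac{|Q|^2}{x^2}\geq(x-y)^2+\frac yx(xy-|Q|).\]
The outer inequality extends to isolated zeros of $b$ by continuity, and is clear if $b\equiv0$. If $2y\geq x$, its right side is at least $\frac18(E^2-4|Q|)$ by \eqref{eq:E}. Otherwise it is at least $(x-y)^2\geq E^2/9$. This proves \eqref{eq:logE}, and in particular $9\Delta\log E\geq E-2|Q|^{1/2}$.

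Center $B$ at $0$. At a maximum point of $E\cdot(r^2-|z|^2)^2$ we have $\Delta\log E\leq2r^2(r^2-|z|^2)^{-2}$. So the maximum is at most $2r^4\max_B|Q|^{1/2}+18r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $Q=0$, letting $r\to\infty$ gives $E=0$, which is absurd. So $Q\neq0$. Applying the lemma at $z$ with $r=|z|^{1/2}$ and using \eqref{eq:E}, we get
\begin{equation}\label{eq:asymp}
x\sim y\sim|Q|^{1/2}\qquad(|z|\to\infty).
\end{equation}
Thus the induced metric is complete, and its curvature $-1+y/x$ tends to $0$. Theorem \ref{thm:mor} concludes.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Consider conformal maximal immersions with $Q=Q_p$, where $p$ ranges over a compact subset of $\PP_{n,q}$.
\begin{enumerate}[label=(\roman*)]
\item For $\rho\geq1$, those defined on $\D_{\rho+2}$ have $|u|$ and $|b|$ uniformly bounded on $\overline{\D}_\rho$.
\item A sequence of them, defined on $\C$ or on disks exhausting $\C$, subconverges modulo $\G$ to an element of $\UU_{n,q}$.
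\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:main} bounds $E$ on $\overline\D_\rho$. This bounds $u$, $|b|$ and $\Delta u$ from above. On $\partial\D_\rho$ we have $e^u\geq|Q|/E$, so the minimum principle bounds $u$ from below. This proves (i).

For (ii), use $\G$ to fix $\sigma(0)$ and the tangent plane there. Reversing the sign of the form on $\R\sigma\oplus\N$ defines Euclidean norms
\[\|a\|_z^2=4e^{-u}|\ip a{\sigma_z}|^2-\ip aa\]
on $\R^{2,q+1}$. By \eqref{eq:frame}, $|\partial_z\log\|a\|_z|\leq C\sqrt E$. These norms are thus locally uniformly equivalent to the fixed norm $\|\cdot\|_0$, so $\sigma$ and $d\sigma$ are locally uniformly bounded. Elliptic regularity for $\sigma_{z\bar z}=\ip{\sigma_z}{\sigma_{\bar z}}\sigma$ bounds all derivatives. Limits are immersions by (i).
\end{proof}

\subsection{The model bundle}
Fix $p\in\PP_{n,q}$. On the unit circle $\bar p=\omega z^{-n}p$, so $p(e^{it})$ is a complex multiple of a real unit vector $e_1(t)$, real-analytic in $t\in\R$. Complete it to a positive orthonormal frame $e_1(t),\dots,e_q(t)$ of $\R^q$ by parallel transport on the sphere:
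\[e_a'=-(e_a,e_1')\,e_1\qquad(a\geq2).\]
After one turn this frame changes by a constant matrix in the class $(-1)^n\oplus\Hol(p)$.

Write $z=e^{i(t+is)}$, so that $s>0$ inside $\D$. Extend the frame by
\[e_a(z)=e_a(t+is)\quad\text{for small }s\geq0,\qquad e_a(z)=e_a(t)\quad\text{for }s\leq0 .\]
The extended frame is continuous, multivalued, and orthonormal for $(\cdot,\cdot)$.

Let $V_p$ be the topological bundle $\C\times\C^q$, with the holomorphic structure for which the $e_a$ are holomorphic, as are the constant sections over $\D$. It is an oriented holomorphic orthogonal bundle. Over $\overline\D$ put
\[b_p=p\cdot\prod_i(1-\bar z_iz)^{-1/2},\]
using principal branches. Then $(b_p,b_p)=Q_p$. Near the circle $b_p=\sqrt{Q_p}\,e_1$, and this formula continues $b_p$ to a holomorphic section of $V_p$ over $\C$.

The standard metric $|\cdot|^2$ of $\C^q$ is a continuous real metric on $V_p$. It is flat on each side of the circle, but need not be $C^1$ across it. For a continuous function $\phi$ that is smooth up to the circle from both sides, put
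\[J\phi=\partial_s\phi|_{s=0^+}-\partial_s\phi|_{s=0^-}.\]
We have $(e_a,\bar e_k)=\delta_{ak}$ for $s\leq0$, whereas
\begin{equation}\label{eq:kink}
(e_a,\bar e_k)=\delta_{ak}+2is\,(e_a'(t),e_k(t))+O(s^2)\qquad(s\geq0).
\end{equation}
The first-order term vanishes unless exactly one of $a,k$ equals $1$. Hence every local holomorphic section $\nu$ satisfies
\begin{equation}\label{eq:jump}
\big|J|\nu|^2\big|\leq4\,|(\nu,e_1)|\,|(\nu,e_1')| .
\end{equation}

\begin{definition}[Model maps]
A conformal maximal immersion $\sigma$ is \textbf{modelled on $p$} if there is a holomorphic isomorphism $g:V_p\to\N^\C$ over its domain that preserves $(\cdot,\cdot)$ and the orientation, sends $b_p$ to $b$, and satisfies $|g\nu|^2\leq L|\nu|^2$ for a constant $L$. We call $g$ a \textbf{model map} with bound $L$.
\end{definition}

In this case $Q=Q_p$. The inverse of $g$ is its transpose, so it is bounded too.

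\begin{lemma}[Limits of model maps]\label{lem:limit}
Let $p^j\to p$ in $\PP_{n,q}$. Let $\sigma_j$ be defined on $\C$ or on disks exhausting $\C$, and modelled on $p^j$ with a common bound $L$. If $\sigma_j\to\sigma\in\UU_{n,q}$, then $\sigma$ is modelled on $p$ with bound $L$.
\end{lemma}

\begin{proof}
View the model maps $g_j$ as functions with values in $\mathrm{Hom}(\C^q,\C^{q+3})$. They are continuous, smooth on each side of the circle, and locally uniformly bounded. For a holomorphic section $\nu$, \eqref{eq:frame} gives
\[\partial_{\bar z}(g_j\nu)=e^{-u_j}(g_j\nu,\bar b_j)\,\partial_z\sigma_j .\]
Apply this to constant sections inside the circle, and outside to the frames $e_a$ of $p^j$, which can be chosen to converge smoothly. We find that the distributions $\partial_{\bar z}g_j$ are locally uniformly bounded functions. So the $g_j$ are locally bounded in a H\"older norm and subconverge to a continuous map $g$. The limit is holomorphic off the circle, hence everywhere by Morera's theorem. The remaining conditions are closed.
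\end{proof}

\subsection{A barrier}
The next lemma is the key step. It replaces $|\cdot|^2$ by a metric suited to the maximum principle.

\begin{lemma}[Barrier metric]\label{lem:barrier}
There is a continuous hermitian metric $H\geq|\cdot|^2$ on $V_p$, smooth up to the circle from both sides, such that
\begin{enumerate}[label=(\roman*)]
\item $H=|\cdot|^2$ outside $\D$;
\item $JH(\nu)\geq0$ for every local holomorphic section $\nu$;
\item $R_H(\nu)\geq K^{-1}|H(\nu,b_p)|^2-K|(\nu,b_p)|^2$ on $\D$.
\end{enumerate}
The constant $K$ is uniform for $p$ in a compact subset of $\PP_{n,q}$.
\end{lemma}

\begin{proof}
All constants below are uniform on compact sets of $p$. On $\overline\D$ put
\[\chi=1-|z|^2,\qquad a_k=(\nu,p^{(k)}),\qquad[\nu]^2=\sum_{k=0}^n|(\nu,p_k)|^2 ,\]
where $p^{(k)}$ is the $k$-th derivative. By Taylor's formula, $[\nu]^2$ is comparable to $\sum_{k=0}^n|a_k|^2$, with constants depending only on $n$. Define $H$ by (i) and, on $\overline\D$, by
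\[H(\nu)=H_1(\nu)+\delta(\chi+\chi^2)[\nu]^2+M\chi|a_0|^2,\qquad H_1(\nu)=|\nu|^2+\sum_{k=0}^{n-1}\varepsilon^{k+1}\chi^{2k+2}|a_k|^2 .\]
We choose $\varepsilon$, $\delta$ and $M$ in this order. Let $\nu$ be a local holomorphic section.

\textbf{Choice of $\varepsilon$.} Since $a_k'=a_{k+1}+(\nu',p^{(k)})$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Delta(\chi^{2k+2}|a_k|^2)&\geq\tfrac12\chi^{2k+2}|a_k'|^2-C\chi^{2k}|a_k|^2\\
&\geq\tfrac14\chi^{2k+2}|a_{k+1}|^2-C\chi^{2k}|a_k|^2-C|\nu'|^2 .
\end{align*}
In the weighted sum of these inequalities, $\chi^{2k}|a_k|^2$ has coefficient at least $\varepsilon^k(\frac14-C\varepsilon)$ for $1\leq k\leq n$. Also $\Delta|\nu|^2=|\nu'|^2$. For small $\varepsilon$ there is thus $c_1>0$ with
\[\Delta H_1(\nu)\geq\tfrac12|\nu'|^2+c_1\chi^{2n}[\nu]^2-C|a_0|^2 .\]

\textbf{Choice of $\delta$.} As $\Delta(\chi+\chi^2)=1-4\chi$, we have
\[\Delta\big((\chi+\chi^2)[\nu]^2\big)\geq(1-4\chi)[\nu]^2-C|\nu'|[\nu]\geq(\tfrac12-4\chi)[\nu]^2-C'|\nu'|^2 .\]
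Take $\delta>0$ with $C'\delta\leq\frac14$ and $4\delta\leq16^{-n}c_1$. Treating $\chi\leq\frac1{16}$ and $\chi\geq\frac1{16}$ separately, we obtain
\[\Delta\big(H_1(\nu)+\delta(\chi+\chi^2)[\nu]^2\big)\geq\tfrac14|\nu'|^2+\tfrac\delta4[\nu]^2-C|a_0|^2 .\]

\textbf{Choice of $M$.} On the circle, $e_1$ is a multiple of $p$ and $e_1'$ is a combination of $p$ and $p'$, with bounded coefficients. Moreover $\partial_s\chi=2$ there. By \eqref{eq:jump},
\[JH(\nu)\geq-C|a_0|[\nu]+2\delta[\nu]^2+2M|a_0|^2 .\]
This is nonnegative for $M$ large, which proves (ii).

\textbf{Conclusion.} We have $\Delta(\chi|a_0|^2)\geq-|a_0|^2-2|a_0||a_0'|$ and $|a_0'|\leq C([\nu]+|\nu'|)$. Absorbing the cross term, we get
\[\Delta H(\nu)\geq\tfrac\delta8[\nu]^2-C|a_0|^2 .\]
The same bound holds for $R_H(\nu)$, since we may choose $\nu$ with prescribed value and zero $H$-covariant derivative at a given point. Finally $|a_0|\leq C|(\nu,b_p)|$ and $|H(\nu,b_p)|\leq C[\nu]$. For the latter inequality, the only term needing comment is $(\nu,\overline{b_p})$, which is controlled because $\overline{p_k}=\omega p_{n-k}$. This proves (iii).
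\end{proof}

\subsection{From models to maximal surfaces}

\begin{proposition}[Existence]\label{prop:exist}
For every $p\in\PP_{n,q}$, some $\sigma\in\UU_{n,q}$ is modelled on $p$. The bound $L$ can be taken uniform on compact subsets of $\PP_{n,q}$.
\end{proposition}

\begin{proof}
For $\rho\geq3$, apply Theorem \ref{thm:don} on $\overline\D_\rho$ to the Higgs bundle of $(V_p,b_p)$, with boundary values $u=0$ and $h=|\cdot|^2$. We get a solution $(u,h)$ of \eqref{eq:GCR} with $h$ real, hence an immersion $\sigma_\rho$ with $\N^\C=V_p$ and $b=b_p$. By Lemma \ref{lem:compact}, $K^{-1}\leq e^{-u}\leq K$ on $\overline\D$, after enlarging the constant $K\geq1$ of Lemma \ref{lem:barrier} independently of $\rho$. Put $L=K^2$. We claim that
\[\lambda(z):=\max_{\nu\neq0}H(\nu)/h(\nu)\leq L\qquad\text{on }\overline\D_\rho .\]

Suppose not. Since $\lambda=1$ on $\partial\D_\rho$, for small $\eta>0$ the function $\log\lambda+\eta|z|^2$ has an interior maximum point $z_0$ with $\lambda_0:=\lambda(z_0)>L$. Choose a local holomorphic section $\nu$ such that, at $z_0$, we have $H(\nu)=1$ and $h(\nu)=1/\lambda_0$, and the $h$-covariant derivative of $\nu$ vanishes. Then $H(\nu,\cdot)=\lambda_0h(\nu,\cdot)$ at $z_0$, and
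\[\psi=\log H(\nu)-\log h(\nu)+\eta|z|^2\]
has a local maximum there. By \eqref{eq:log} and \eqref{eq:GCR},
\begin{equation}\label{eq:max}
\Delta\psi(z_0)\geq R_H(\nu)+e^{-u}\big(\lambda_0|(\nu,b)|^2-\lambda_0^{-1}|H(\nu,b)|^2\big)+\eta ,
\end{equation}
where derivatives are taken from the outside if $|z_0|=1$.

If $|z_0|<1$, the right side of \eqref{eq:max} is positive by Lemma \ref{lem:barrier}(iii). If $|z_0|\geq1$, it is positive because $R_H=0$ and $|H(\nu,b)|=|(\nu,b)|$. This is a contradiction unless $|z_0|=1$. In that case maximality gives $\partial_s\psi|_{0^+}\leq0\leq\partial_s\psi|_{0^-}$, while $J\psi\geq0$. Hence the exterior gradient of $\psi$ vanishes at $z_0$. Its exterior Hessian is then nonpositive, which is again a contradiction.

We have shown $|\cdot|^2\leq H\leq Lh$. Both $|\cdot|^2$ and $h$ are real, so dualizing gives $h\leq L|\cdot|^2$. Thus $\sigma_\rho$ is modelled on $p$ with bound $L$. Now let $\rho\to\infty$ and apply Lemmas \ref{lem:compact} and \ref{lem:limit}.
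\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $\sigma,\tilde\sigma\in\UU_{n,q}$ be modelled on $p,\tilde p$. Then $\tilde\sigma\in\G\cdot\sigma$ if and only if $\tilde p\in\SO(q)\cdot p$.
\end{proposition}

\begin{proof}
We use a fact about polar decomposition. If $g\in\SO(q,\C)$, then $k=g(g^*g)^{-1/2}$ lies in $\SO(q)$. If moreover $gv=\tilde v$ and $g\bar v=\overline{\tilde v}$, then $g^*gv=\bar g^{-1}gv=v$, so $kv=\tilde v$.

Being modelled is unaffected by the actions of $\G$ and $\SO(q)$. It therefore suffices to treat two cases.

\textbf{Case 1: $p=\tilde p$.} The model maps give a bounded holomorphic orthogonal isomorphism $g:\N^\C\to\tilde\N^\C$ with $gb=\tilde b$. Extend it by the identity on $\ell_0,\ell_\pm$ to an isomorphism $\hat g$ of the Higgs bundles of \S\ref{ss:higgs}. By \eqref{eq:asymp}, $u-\tilde u$ is bounded, so $\hat g$ is bounded. The induced metric on $\mathrm{Hom}(\mathcal E,\tilde{\mathcal E})$ is harmonic, whence
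\[\Delta|\hat g|^2=|\nabla_z\hat g|^2+|\tilde\varphi^*\hat g-\hat g\varphi^*|^2 .\]
By Liouville's theorem both terms vanish. So $g$ is parallel, and evaluating on $\ell_\pm$ gives $u=\tilde u$ and $g\bar b=\overline{\tilde b}$. The polar part $k$ of $g$ is then a parallel oriented isometry $\N\to\tilde\N$ with $kb=\tilde b$. Bonnet's theorem gives $\tilde\sigma\in\G\cdot\sigma$.

\textbf{Case 2: $\sigma=\tilde\sigma$.} Here $Q_p=Q_{\tilde p}$, so $p$ and $\tilde p$ have the same $z_i$ and the same $\omega$. The model maps give a bounded holomorphic orthogonal isomorphism $g:V_p\to V_{\tilde p}$ with $gb_p=b_{\tilde p}$. In the frames $e_a$ and $\tilde e_a$ it is block diagonal, with blocks of sizes $1$ and $q-1$. The first-order terms in \eqref{eq:kink} are block off-diagonal, so the Hilbert--Schmidt norm satisfies $J|g|^2=0$. Thus $|g|^2$ is $C^1$ and subharmonic off the circle. It is therefore subharmonic on $\C$, and constant.

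On $\D$ we have $\Delta|g|^2=|g'|^2$, so $g$ is a constant matrix of $\SO(q,\C)$ there, with $gp_j=\tilde p_j$ for all $j$. Since $\overline{p_j}=\omega p_{n-j}$, also $g\overline{p_j}=\overline{\tilde p_j}$. Hence $kp=\tilde p$.
\end{proof}

\begin{definition}[The map $\mathbf\Sigma$]
We let $\mathbf\Sigma(p)\in\UU_{n,q}/\G$ be the class of the immersions modelled on $p$.
\end{definition}

\begin{corollary}[Closed embedding]\label{cor:closed}
The map $\mathbf\Sigma:\PP_{n,q}/\SO(q)\to\UU_{n,q}/\G$ is a homeomorphism onto a closed subset.
\end{corollary}

\begin{proof}
It is well defined and injective by Propositions \ref{prop:exist} and \ref{prop:unique}. These also show that every element of $\UU_{n,q}$ modelled on $p$ admits a model map with the locally uniform bound $L$. If $p^j\to p$, then by Lemmas \ref{lem:compact} and \ref{lem:limit} every subsequence of $\mathbf\Sigma(p^j)$ subconverges to $\mathbf\Sigma(p)$. So $\mathbf\Sigma$ is continuous.

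Now let $\sigma_j\to\sigma$ in $\UU_{n,q}$, with $\sigma_j$ modelled on $p^j$. Then $Q_{p^j}$ converges to a polynomial of degree $n$ with zeros in $\D$. On the circle, \eqref{eq:Qp} gives $|p|^2=|Q_p|^2/|c|$, so $|p^j|$ is bounded above and away from zero there. Hence $p^j$ subconverges to some $p\in\PP_{n,q}$, and $\sigma$ is modelled on $p$ by Lemma \ref{lem:limit}. Thus the image is closed and the inverse is continuous.
\end{proof}

\begin{lemma}[Rank]\label{lem:rank}
If $p$ has rank $r$, then the linear span of $\mathbf\Sigma(p)$ has signature $(2,r+1)$.
\end{lemma}

\begin{proof}
The span of the $p_k$ is stable under conjugation, so up to $\SO(q)$ we have $p\in\PP_{n,r}$. An immersion into $\Hh^{2,r}$ modelled on $p$ remains so in $\Hh^{2,q}$. We may therefore assume $r=q$, and must show that no vector $a\neq0$ is orthogonal to the image of $\sigma$.

Such a vector is a parallel section of $\N$ with $(a,b)=0$. Then $\nu=g^{-1}a$ is a bounded holomorphic section of $V_p$ with $(\nu,b_p)=0$, and $J|\nu|^2=0$ by \eqref{eq:jump}. As in Case 2 above, $\nu$ is constant on $\D$. It is orthogonal to every $p_k$, so $\nu=0$, a contradiction.
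\end{proof}

\section{Polygons}\label{sec:polygons}

This section supplies the topology needed to prove that $\mathbf\Sigma$ is onto.

\subsection{Polygons in \texorpdfstring{$\mathbf{Ein}^{1,q}$}{Ein(1,q)}}
An embedded loop is \emph{semi-positive} if no triple of its points spans a space of signature $(1,2)$, and some triple spans one of signature $(2,1)$. Let $\mathcal C_N$ be the space of semi-positive $N$-gons in $\widehat{\mathbf{Ein}}{}^{1,q}$. Two points of such a loop have nonpositive product, and are orthogonal only if the loop contains a lightlike segment joining them \cite[Proposition 2.2.3]{Mor25}. So the vertices $(v_i)_{i\in\Z_N}$ satisfy
\begin{equation}\label{eq:polygon}
\ip{v_i}{v_j}=0\ \text{ if }j\in\{i-1,i,i+1\},\qquad\ip{v_i}{v_j}<0\ \text{ otherwise},
\end{equation}
and the edges are the positive spans of consecutive vertices.

Conversely, \eqref{eq:polygon} defines an element of $\mathcal C_N$. The loop is embedded, since each vertex or open edge is recognized by the set of vertices orthogonal to it. The Gram determinant of a triple is nonpositive, and is negative for interior points of three distinct edges.

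Convergence in $\mathcal C_N$ is convergence of vertices. Indeed, edges subconverge to lightlike segments or points, so each of the $N$ vertices of the limit is a limit of vertices.

Four consecutive vertices span a space of signature $(2,2)$. So the span of an $N$-gon has signature $(2,r+1)$ with $1\leq r\leq n+1$. By Theorem \ref{thm:plateau}, applied in this subspace, the maximal surface has the same span as its boundary. We call both \emph{full} if $r=q$. Let $\G^+\supset\G$ be the group of isometries of $\R^{2,q+1}$ preserving the space orientation.

\begin{proposition}[Full polygons]\label{prop:full}
Let $n\geq1$ and $q=n+1$. The full polygons form a dense open subset $\mathcal C_N^\circ\subset\mathcal C_N$. It is a manifold of dimension $N(n+1)$, and $\mathcal C_N^\circ/\G^+$ is connected.
\end{proposition}

\begin{proof}
A polygon is full when its vertices form a basis, which is an open condition. The Gram matrix is a submersion on the space of bases, so the $2N$ equations in \eqref{eq:polygon} are independent. Dividing by the free actions of rescaling and relabelling leaves a manifold of dimension $N^2-3N=N(n+1)$.

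Label the vertices of an arbitrary $N$-gon $v_0,\dots,v_{n+3}$, scaled so that $\ip{v_0}{v_i}=-1$ for $2\leq i\leq n+2$. Up to isometry we may fix $v_0$ and $v_2$. Identify their orthogonal complement with $\R^{1,q}$. Then
\[v_1=-\xi_1,\qquad v_i=v_2+x_i+\tfrac12\ip{x_i}{x_i}v_0\ \ (2\leq i\leq n+2),\qquad v_{n+3}=\xi_{n+2}+\ip{\xi_{n+2}}{x_{n+2}}v_0 ,\]
with $\xi_1,\xi_{n+2},x_i\in\R^{1,q}$ and $x_2=0$. Put $\xi_i=x_{i+1}-x_i$ for $2\leq i\leq n+1$. For $2\leq i,j\leq n+2$ we have
\begin{align*}
\ip{v_i}{v_j}&=-\tfrac12\ip{x_j-x_i}{x_j-x_i},&\ip{v_1}{v_j}&=-\ip{\xi_1}{x_j},\\
\ip{v_i}{v_{n+3}}&=-\ip{x_{n+2}-x_i}{\xi_{n+2}},&\ip{v_1}{v_{n+3}}&=-\ip{\xi_1}{\xi_{n+2}}.
\end{align*}
So \eqref{eq:polygon} implies that the $\xi_i$ are isotropic, with $\ip{\xi_i}{\xi_{i+1}}>0$ for $i\in\Z_{n+2}$. Equivalently, they lie in one half of the light cone, and cyclically consecutive ones are not proportional. By the same formulas, this condition implies \eqref{eq:polygon}.

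The polygon is full exactly when $\xi_1,\dots,\xi_{n+2}$ is a basis of $\R^{1,n+1}$. The half cone is a connected analytic manifold spanning $\R^{1,n+1}$, so such tuples are dense. To prove connectedness, fix $\xi_1$ by an isometry and project stereographically from it. The other $\xi_i$ are then given by positive scalars and $n+1$ points of $\R^n$. Fullness means that these points are affinely independent. Affine frames form two components, which a reflection exchanges. Hence labelled full polygons modulo $\OO(2,q+1)$ form a connected space. This is also the space of positively labelled full polygons modulo $\G^+$, which maps onto $\mathcal C_N^\circ/\G^+$.
\end{proof}

\subsection{Conformal parametrizations}

\begin{lemma}[Product structure]\label{lem:product}
The map $\sigma\mapsto\big(\partial_\infty\sigma,\ \pr\,\sigma(0),\ d_0(\pr\circ\sigma)(1)\big)$ is a homeomorphism $\mathcal S_{n,q}\to\mathcal C_N\times\R^2\times(\R^2\setminus\{0\})$.
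\end{lemma}

\begin{proof}
Two parametrizations of one surface differ by a complex affine map. So the map is a continuous bijection by Theorems \ref{thm:C}, \ref{thm:plateau} and \ref{thm:mor}.

Suppose that the triples of $\sigma_j$ converge to that of $\sigma$. By Theorem \ref{thm:plateau} the surfaces converge smoothly as graphs. Choose complex affine maps $\alpha_j$ so that the diffeomorphisms $\psi_j=(\pr\circ\sigma_j\circ\alpha_j)^{-1}\circ\pr\circ\sigma$ of $\C$ fix $0$ and $1$. Their Beltrami coefficients tend to $0$ smoothly on compact sets. By compactness of normalized quasiconformal maps they form a normal family. Every limit is an injective entire function fixing $0$ and $1$, hence the identity. By elliptic regularity $\psi_j\to\mathrm{id}$ smoothly on compact sets, so $\sigma_j\circ\alpha_j\to\sigma$. Convergence of the last two entries of the triple now forces $\alpha_j\to\mathrm{id}$.
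\end{proof}

\section{Maps of moduli: binary forms to polygons}\label{sec:moduli}

\subsection{Surjectivity}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal W_{n,q}\subset\UU_{n,q}$ be the set of immersions modelled on some $p$. By Corollary \ref{cor:closed} and Lemma \ref{lem:rank}, it is closed, and it only remains to show $\mathcal W_{n,q}=\UU_{n,q}$. Note that $\mathcal W_{n,q}$ is $\G^+$-invariant: an element of $\G^+\setminus\G$ reverses the orientation of $\N$, and this is compensated by applying a reflection to $p$.

\textbf{Case 1: $n=0$.} Lemma \ref{lem:main} with $r\to\infty$ and \eqref{eq:E} give $|b|^2=|Q|$. So $b/\sqrt Q$ is a real unit section. Being holomorphic, it is parallel, and $\N$ is flat by \eqref{eq:GCR}. A parallel oriented orthonormal frame is then a model map for a constant $p$.

\textbf{Case 2: $n\geq1$ and $q=n+1$.} Let $\UU^\circ\subset\UU_{n,q}$ be the set of full immersions, and $\PP^\circ$ the set of vectors of rank $n+1$. By Proposition \ref{prop:full} and Lemma \ref{lem:product}, $\UU^\circ$ is dense in $\UU_{n,q}$, and is a topological manifold of dimension $N(n+1)+4=n^2+5n+8$. The set $\PP^\circ$ is a nonempty manifold of dimension $(n+1)^2+1$, on which $\SO(n+1)$ acts freely. Hence $(\PP^\circ/\SO(n+1))\times\G$ is a manifold of dimension
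\[(n+1)^2+1-\tbinom{n+1}2+\tbinom{n+4}2=n^2+5n+8 .\]

The group $\G$ acts freely on $\UU^\circ$, and the quotient map has continuous local sections. To see this near $\sigma_0$, pick $N$ points whose images under $\sigma_0$ form a basis. The Gram matrix of their images under $\sigma$ depends only on the class of $\sigma$. A basis with this Gram matrix can locally be chosen continuously, and this selects a representative.

For such a section $\varsigma$, the map $([p],\gamma)\mapsto\gamma\cdot\varsigma(\mathbf\Sigma(p))$ is a continuous injection between manifolds of equal dimension. By invariance of domain and Lemma \ref{lem:rank}, $\mathcal W_{n,q}\cap\UU^\circ$ is open in $\UU^\circ$. It is also closed, nonempty and $\G^+$-invariant.

By Lemma \ref{lem:product}, the boundary map $\UU^\circ\to\mathcal C_N^\circ$ is open and onto. Its fibres are connected, as each has the form $\{(\alpha,\beta)\in\C^2:|\alpha|>\max_i|z_i-\beta|\}$. Since $\mathcal C_N^\circ/\G^+$ is connected, we get $\UU^\circ\subset\mathcal W_{n,q}$. Density finishes this case.

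\textbf{Case 3: $n\geq1$ and $q$ arbitrary.} Let $\sigma\in\UU_{n,q}$. Up to $\G$, its span is the standard $\R^{2,r+1}$ with $r\leq\min(q,n+1)$. View $\sigma$ in $\Hh^{2,n+1}$. By Case 2 and Lemma \ref{lem:rank} it is modelled on a vector $p$ of rank $r$, which we may take in $\PP_{n,r}$. Let $\tilde\sigma\in\UU_{n,r}$ be modelled on $p$. By Proposition \ref{prop:unique}, $\sigma=\gamma\tilde\sigma$ with $\gamma\in\SO_0(2,n+2)$. This $\gamma$ preserves the common span $\R^{2,r+1}$ and its space orientation. Hence $\sigma\in\mathcal W_{n,r}\subset\mathcal W_{n,q}$.
\end{proof}

\subsection{Forgetting the parametrization}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $n=0$ both sides are points, by Case 1 above. Let $n\geq1$. Call $\sigma\in\UU_{n,q}$ \emph{normalized} if $Q=c\prod(z-z_i)$ with
\[\textstyle\sum_iz_i=0,\qquad c=(1-\max_i|z_i|)^{-N}.\]
Every surface has a parametrization for which $Q$ is monic with zeros $w_i$ summing to $0$, unique up to rotation by $N$-th roots of unity. The normalized parametrizations are exactly those obtained from these by precomposing with $z\mapsto(1+\max|w_i|)z$. This procedure is continuous modulo $\Z_N$. By Lemma \ref{lem:product} and Theorem \ref{thm:plateau}, $\mathcal M_N(\Hh^{2,q})$ is therefore the space of normalized immersions modulo $\G\times\Z_N$.

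By Theorem \ref{thm:B}, normalized immersions correspond to the vectors $p$ for which $Q_p$ satisfies the two conditions above. The rescaling $p\mapsto c^{-1/2}p$ maps these homeomorphically onto the vectors with $c=1$ and $\sum z_i=0$. A vector with $c>0$ has $\omega=1$, and its tuple of forms satisfies $|f(\theta)|^2=c\prod|1-z_ie^{-2i\theta}|^2$. Expanding the logarithm,
\[\int_0^\pi\log|f|^2\,d\theta=\pi\log c,\qquad\int_0^\pi e^{2i\theta}\log|f|^2\,d\theta=-\pi\sum_iz_i .\]
So we obtain exactly $\mathcal B_{n,q}$.

Let $\zeta=e^{2\pi i/N}$. If $\sigma$ is modelled on $p$, then $\sigma(\zeta z)$ is modelled on $\zeta^2p(\zeta z)$. This replaces $f(\theta)$ by $\zeta^2e^{in\pi/N}f(\theta+\pi/N)=-f(\theta+\pi/N)$, and the first statement follows.

Finally, $\mathcal M_N(\HH^{2,q})$ is the quotient of $\mathcal M_N(\Hh^{2,q})$ by $-\mathrm{id}\in\G^+$. This element lies in $\G$ if $q$ is odd. If $q$ is even it does not, and so it acts on $p$ by a reflection.
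\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
By \eqref{eq:Qp}, $Q_p=Q$ if and only if $\omega=1$ and $|f|^2=F$. Every positive binary form is a sum of two squares, so (i) follows from Theorem \ref{thm:B}.

Write $f=Am$, with $A$ a real $q\times(n+1)$ matrix. For $q\geq n+2$, the map $A\mapsto A^TA$ preserves rank and identifies $\SO(q)$-orbits with positive semidefinite matrices. The linear map $S\mapsto m^TSm$ is onto the forms of degree $2n$, so its kernel has dimension $\binom{n+2}2-(2n+1)=\binom n2$. For small $\epsilon>0$, the form $F-\epsilon\,m^Tm$ is a sum of squares, so $F$ has a positive definite Gram matrix. The spectrahedron is thus compact and convex of dimension $\binom n2$.
\end{proof}

\begin{remark}[The case $q=2$]\label{rem:q2}
For fixed $\omega$, the vector $p=(p^1,p^2)$ is equivalent to $p^1+ip^2$, an arbitrary polynomial of degree at most $n$ with no zero on the circle. A model map preserves the two isotropic line bundles. So the divisors of the two isotropic components of $b$ are the zeros of $p^1+ip^2$ in $\D$, and the reflections of its other zeros, counting $n-\deg(p^1+ip^2)$ zeros at infinity. These divisors and the leading coefficient of $Q$ can be prescribed freely, and they determine $p$ up to $\SO(2)$. This is the parametrization of \cite{EM26} by pairs $(A,B)$ modulo $\C^*$.
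\end{remark}

\subsection{Holonomy}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\sigma$ be modelled on $p$, with model map $g$. We compute the holonomy of $\N$ at infinity in two ways.

\textbf{Step 1: the holonomy at infinity exists.} The function $\tau=\log\big(E/(2|Q|^{1/2})\big)\geq0$ tends to $0$ at infinity. Outside $\D$, \eqref{eq:logE} gives $\Delta\tau\geq\frac49|Q|^{1/2}\sinh\tau\geq c_0\tau$ for some $c_0>0$. Comparison with $Ce^{-\sqrt{c_0}|z|}$ shows that $\tau$ decays exponentially. Put $\beta=b/\sqrt Q$, which is defined up to sign, so that $|b|^2=|Q|(1+2|\mathrm{Im}\,\beta|^2)$. By \eqref{eq:E}, $\mathrm{Im}\,\beta$ decays exponentially. By \eqref{eq:GCR}, so does the curvature of $\N$.

The holonomies of two loops bounding an annulus differ, up to conjugation, by at most the integral of the norm of the curvature. Hence the holonomy along any simple loop enclosing $\D_\rho$ tends, as $\rho\to\infty$, to a fixed conjugacy class $\kappa$ of $\OO(q)$.

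\textbf{Step 2: $\kappa=(-1)^n\oplus\Hol(p)$.} In a radially parallel frame, the pullbacks of $\nabla$ by $z\mapsto\rho z$ converge locally uniformly on $\C^*$ to a flat orthogonal connection with holonomy $\kappa$. As in Lemma \ref{lem:limit}, the maps $g(\rho z)$ subconverge. The limit is a bounded holomorphic isomorphism onto this flat bundle, from the flat bundle on $\C^*$ with parallel frame $e_a(t)$. By Liouville's theorem it is parallel. So the two holonomies have the same eigenvalues, which proves the claim.

\textbf{Step 3: large loops.} Let $\gamma_r$ be the loop $\{|\pr\,\sigma|=r\}$, along which $\sigma=(re^{i\theta},\sqrt{1+r^2}\,\phi_r(\theta))$ with $\phi_r(\theta)\in\mathbf S^q$. As $r\to\infty$, $\phi_r$ converges uniformly to the map whose graph is $\Lambda$. That map has length $2\pi$, since $\Lambda$ is lightlike. So the length $l_r\leq2\pi$ of $\phi_r$ tends to $2\pi$, by lower semicontinuity. By Jensen's inequality, the induced length of $\gamma_r$ is at most
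\begin{equation}\label{eq:length}
r\int_0^{2\pi}\sqrt{1-|\phi_r'|^2}\,d\theta\leq2\pi r\sqrt{1-(l_r/2\pi)^2}=o(r).
\end{equation}
Cut $\gamma_r$ into arcs $I_i$ at fixed angles $\theta$, one interior to each edge of $\Lambda$, so that $I_i$ contains the angle of $v_i$.

Suppose $\ip a{v_j}<0$ for all $j$. Then $\ip a\sigma$ is negative near infinity and solves $\Delta\phi=e^u\phi$, so $\ip a\sigma\leq0$ everywhere. Adding small multiples of $\sum v_j$ extends this conclusion to all $a$ with $\ip a{v_j}\leq0$. By duality of convex cones, $\sigma=\sum t_jv_j$ with $t_j\geq0$. Pairing with $\sigma$ gives $\sum t_j|\ip{v_j}\sigma|=1$.

We claim that $t_i/r$ is bounded away from $0$ on $I_i$ for large $r$. Pairing with $\sum v_j$ shows that all $t_j/r$ are bounded. Any limit represents $v_i$, or an interior point of an adjacent edge, as a nonnegative combination of vertices. That point is orthogonal to $v_i$, so only the independent vectors $v_{i-1},v_i,v_{i+1}$ occur, and the coefficient of $v_i$ is positive. This proves the claim. Hence $\ip{v_i}\sigma=O(1/r)$ on $I_i$.

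\textbf{Step 4: almost parallel normal fields.} Near a point far from the origin, use a coordinate $w$ in which $Q=1$. On unit disks, $u$ and $\Delta u$ are then uniformly bounded by \eqref{eq:asymp}, so $du$ is bounded on smaller disks. The Harnack and Schauder estimates give $|\phi_w|+|\phi_{ww}|\leq C\phi$ for every nonnegative solution of $\Delta\phi=e^u\phi$.

Let $a\in W_i$. For a large constant $C_a$, the vectors $C_av_i\pm a$ have nonpositive product with every vertex, so the estimate applies to $-\ip{C_av_i\pm a}\sigma$. By \eqref{eq:frame} and Step 3, the components of $a$ along $\sigma$, along the tangent plane, and along $\beta$ are all $O(1/r)$ on $I_i$. The normal part $a^\N$ satisfies $\nabla a^\N=-\mathrm{II}(a^{\mathrm{tan}},\cdot)=O(1/r)$. By \eqref{eq:length}, $a^\N$ is parallel along $I_i$ up to $o(1)$.

At the common endpoint of $I_i$ and $I_{i+1}$, the estimate applies to both $v_i$ and $v_{i+1}$. These vectors are isotropic, so their normal parts are $O(1/r)$ as well. The same then holds for any fixed vector of $P_i$.

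\textbf{Step 5: $\kappa=(-1)^n\oplus\Hol(\Lambda)$.} Choose families $(a_i^k)_{1\leq k\leq q-1}$ in $W_i$, for $1\leq i\leq N+1$, orthonormal for $-\ip\cdot\cdot$ and such that $a_{i+1}^k-a_i^k\in P_i$. By definition, $(a_{N+1}^k)$ is obtained from $(a_1^k)$, modulo $v_1$, by a matrix in the class $\Hol(\Lambda)$. By Step 4, the normal parts of these families form, up to $o(1)$, a parallel orthonormal $(q-1)$-frame along $\gamma_r$ orthogonal to $\beta$. The vector $\beta$ is real and of unit length up to $o(1)$, and it is multiplied by $(-1)^n$ after one turn. Letting $r\to\infty$ proves the claim.

Conjugacy classes in $\OO(q-1)$ are determined by eigenvalues, so Steps 2 and 5 give the theorem.
\end{proof}

\end{document}
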